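\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fa}{\mathcal{F}_{\mathrm{alg}}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SJ}{\mathcal{SJ}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\n}{\mathbb{N}}
\newcommand{\ui}{\underline{i}}
\newcommand{\uj}{\underline{j}}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{$q$-Chaos by H\"older's inequality}
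\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L_p$ estimates of Junge and Lee for homogeneous polynomials in generalized $q$-gaussian variables with operator coefficients, including the complementation of their span. One argument serves for all degrees and all $-1\le q\le 1$. It consists of a commutator identity, the interpolation of a single linear map between $L_2$ and $L_\infty$, and H\"older's inequality. The endpoint $p=1$, $q=\pm1$ needs in addition a truncation.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-gaussian variables of Bo\.zejko and Speicher (\cite{BS}) connect fermions ($q=-1$), free probability ($q=0$) and bosons ($q=1$). Their linear combinations with operator coefficients obey Khintchine inequalities of the kind found by Lust-Piquard and Pisier (\cite{LP,LPP}). In higher degree, the row and column norms are joined by the norms of other matrices built from the coefficients. For free groups this was worked out by Haagerup/Pisier (\cite{HP}), Buchholz (\cite{Bu}) and Parcet/Pisier (\cite{PP}), and for the operator norm of $q$-gaussian polynomials by Nou (\cite{N}). Junge and Lee (\cite{JL}) determined the $L_p$ norms for the generalized $q$-gaussian variables, whose vacuum state need not be a trace. This paper gives a simpler proof of their theorems.

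Here is what the theorems say in degree $2$. Let $g_{q,i}$ be the variables and $D_q$ the density of the vacuum state. For a von Neumann algebra $\M$ and $x=(x_{ij})_{i,j=1}^m\subseteq L_p(\M)$ put
$$X_q(x)=\sum_{i,j}x_{ij}\otimes D_q^{\frac1{2p}}g_{q,i}\,g_{q,j}D_q^{\frac1{2p}}.$$

\begin{thm}[Junge/Lee]\label{intro1}
If $-1<q<1$, then, with constants depending only on $q$,
$$\norm{X_q(x)}_p\sim\begin{cases}\norm{X_0(x)}_p&\text{for }1\le p\le2,\\ \norm{X_0\big((x_{ij}+qx_{ji})_{i,j}\big)}_p&\text{for }2\le p\le\infty.\end{cases}$$
\end{thm}

\begin{thm}[Junge/Lee]\label{intro2}
If $q=\pm1$, $x_{ji}=qx_{ij}$ and $1\le p<\infty$, then, with constants depending only on $p$,
$$\norm{X_q(x)}_p\sim\Big\|\sum_{i,j}x_{ij}\otimes D_0^{\frac1{2p}}g_{0,i}D_0^{\frac1{2p}}\otimes D_0^{\frac1{2p}}g_{0,j}D_0^{\frac1{2p}}\Big\|_p.$$
\end{thm}

The full results, with explicit norms in every degree $d$ and with complementation, are Theorems \ref{thm-q} and \ref{thm-car} below. They contain Theorems 3.1, 3.5, 4.1, 4.3 and 4.4 of the arXiv version of \cite{JL}.

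For $|q|<1$, the proof in \cite{JL} begins with the free case. This is obtained by induction from Xu's inequality in degree one (\cite{X}) and the length reduction theorem of Junge/Parcet/Xu (\cite{JPX}), which in turn relies on \cite{RX}. The free case shows that certain sums and intersections form an interpolation scale, and Nou's estimate is then interpolated along that scale. For $q=\pm1$ the proof is unrelated. It uses the noncommutative Burkholder inequality, Junge's $L_1$ inequality (\cite{J}), and a decoupling based on a central limit theorem and ultraproducts. Other routes to parts of the free theory have appeared since. Dirksen/Ricard (\cite{DR}) and Cadilhac/Ricard (\cite{CR}) derive tracial $L_p$ inequalities from the case $p=\infty$, the latter also for words of length $d$ in free groups, and Mei/Ricard (\cite{MR}) obtain length reduction from free Hilbert transforms. None of these results is used here.

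It is observed in \cite{JPX} that finite $p$ is harder than $p=\infty$ because $L_p$ lacks a Fock space representation. We use the following substitute. Expand an arbitrary element $b$ in Fock space, and arrange its coefficients in a matrix $\nabla_kb$ whose column index is the last $k$ letters of a word and whose row index is the rest. The map $\nabla_k$ is bounded on $L_2$ for trivial reasons, and on $L_\infty$ because it is an iterated commutator. So it is bounded in between. If $X$ is homogeneous of degree $d$, normal ordering gives an identity of the form
$$\tr(a^*bX)=\sum_{k=0}^d\tr\big((\nabla_{d-k}a)^*\,(\nabla_kb)\,x^{(k)}\big),$$
where the $x^{(k)}$ are matrices of coefficients of $X$. H\"older's inequality now bounds $bX$, and the choice $b=\cdots XX^*$ bounds $X$ itself for $p\ge2$. The reverse inequality is a special case of the bound on $\nabla_k$, and the range $p\le2$ follows by duality.

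Several ingredients are borrowed. Normal ordering and the factorization \eqref{PR} are the tools of Bo\.zejko (\cite{B}) and Nou, and for $p=\infty$, $|q|<1$ our upper bound is essentially Nou's. Commutators with right creation operators are familiar from Voiculescu's dual systems (\cite{V}; see \cite{S04} for $q\ne0$). Splitting one factor off a power of $X$ is as in the proof of the Khintchine inequality by gaussian integration by parts (see \cite{T}). The duality argument is the usual one (\cite{JPX,JL}). The truncation used for $p=1$, $q=\pm1$ is that of Haagerup/Musat (\cite{HM}), who treat degree one. What we believe to be new is the combination of Lemma \ref{lem-key} and Proposition \ref{prop-holder}.

Section \ref{sec-prelim} fixes the setting and lists the facts we quote. Section \ref{sec-q} proves the basic estimates for all $q$ and settles the case $-1<q<1$. Section \ref{sec-car} treats $q=\pm1$.

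We work with Haagerup's $L_p$ spaces and freely use H\"older's inequality, duality and elementary tensors (see \cite{PX}). The conjugate index of $p$ is $p'$. A map between $L_p$ spaces is completely bounded if its tensor products with the identities of the spaces $L_p(\M)$ are uniformly bounded (\cite[Lemma 1.7]{P}).

\section{Preliminaries and Notations}\label{sec-prelim}

Throughout, $-1\le q\le1$, the integers $d,m\ge1$ and the von Neumann algebra $\M$ are fixed, as are two sequences $(\lambda_k)_{k\ge1}$, $(\mu_k)_{k\ge1}$ of strictly positive numbers. No constant depends on $m$, $\M$, $\lambda$ or $\mu$. We usually drop the subscript $q$.

\subsection{The Fock space realization}

Let $\Hi$ have the orthonormal basis $(e_j)$, indexed by the nonzero integers, which we call letters. For a word $\uj=(j_1,\dots,j_n)$ put $e_{\uj}=e_{j_1}\otimes\cdots\otimes e_{j_n}$. The empty word gives the vacuum $\Om$. The operator
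$$P_ne_{\uj}=\sum_{\pi\in S_n}q^{\operatorname{inv}(\pi)}e_{j_{\pi(1)}}\otimes\cdots\otimes e_{j_{\pi(n)}}$$
on $\Hi^{\otimes n}$, where $\operatorname{inv}$ counts inversions, has a real symmetric matrix. It is positive, and for $|q|<1$ it has a bounded inverse (\cite{BS}). Give the linear span of all $e_{\uj}$ the inner product, linear in the second variable, whose Gram matrix is $\bigoplus_nP_n$. For $q=\pm1$ divide by the null space. We call the result $\Fa$ and its completion $\F$. Let $\F_n\subseteq\F$ be the span of the words of length at most $n$ in the letters $\pm1,\dots,\pm m$, and $Q_n$ the orthogonal projection onto it.

The creation operators $\ell_j\xi=e_j\otimes\xi$ and $r_j\xi=\xi\otimes e_j$ act on $\Fa$. The adjoint $\ell_j^*$ (resp.\ $r_j^*$) deletes an occurrence of $j$ from a word, with a factor $q$ for each letter to its left (resp.\ right), and sums over the occurrences. Hence
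\begin{equation}\label{comm}
r_i^*r_j=q\,r_jr_i^*\quad(i\ne j),\qquad[\ell_i,r_j]=0,\qquad[\ell_i^*,r_j]=[r_j^*,\ell_i]=\delta_{ij}q^n,
\end{equation}
the last identity on words of length $n$. We also have
\begin{equation}\label{row}
\sum_{1\le|j|\le m}r_jr_j^*\le\kappa_n^2:=1+|q|+\cdots+|q|^{n-1}\quad\text{on }\F_n.
\end{equation}
Indeed, on words of length $l\le n$ this operator is $\sum_{k=1}^lq^{l-k}\gamma_k$, where $\gamma_k$ moves the $k$-th letter to the end. The $\gamma_k$ are isometric for the undeformed norm, so all eigenvalues have modulus at most $\kappa_n^2$. Since the operator is self-adjoint on $\F_n$, \eqref{row} follows.

Put $\lambda_{-k}=\mu_k$ for $k\ge1$. For every letter $j$ let $\rho_j=\lambda_{-j}/\lambda_j=\rho_{-j}^{-1}$ and
$$g_j=\lambda_j\ell_j+\lambda_{-j}\ell_{-j}^*,\qquad\partial_j=\rho_jr_j^*,\qquad g_j'=r_j+\partial_{-j}.$$
The $g_k$, $k\ge1$, are the generalized $q$-gaussian variables, and $g_{-k}=g_k^*$. Let $\Po$ be the unital algebra generated by all $g_j$. Induction on the length gives $\Po\Om=\Fa$. By \eqref{comm}, $[g_i,g_j']=\delta_{i,-j}(\lambda_{-i}-\lambda_i\rho_i)q^n=0$. As $g_j\Om=\lambda_jg_j'\Om$, we get
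\begin{equation}\label{right}
wg_j\Om=\lambda_jg_j'w\Om\qquad(w\in\Po).
\end{equation}

\subsection{Some modular theory}

For $q<1$ the $g_j$ are bounded and generate a von Neumann algebra $\Gamma$. The vacuum state is faithful on $\Gamma$, and its modular group is given by $\sigma_t(g_j)=\rho_j^{2it}g_j$ (\cite{S97,Hi}). In terms of its density $D$,
\begin{equation}\label{mod}
D^{\frac1p}g_j=\rho_j^{\frac2p}g_jD^{\frac1p},\qquad\tr\big((w_1D^{\frac1{p'}})^*w_2D^{\frac1p}\big)=\la w_1\Om,w_2\Om\ra.
\end{equation}
Let $\N=\M\bar\otimes\Gamma$. It acts on $L_2(\N)=L_2(\M)\otimes_2\F$, where $wD^{1/2}$ is identified with $w\Om$. Operators on $\F$ act on the second factor. In particular $\N$ commutes with the $g_j'$.

For $q=1$, $\Gamma$ is generated by the Weyl unitaries $\exp(i(zg_k+\bar zg_k^*))$, $z\in\mathbb C$. This is the Araki--Woods representation (\cite{AW}), and $\Gamma$ with its state is a tensor product over $k\ge1$. If $\lambda_k=\mu_k$, the $k$-th factor is $L_\infty(\mathbb C)$ with a gaussian measure and $g_k$ is the coordinate. Otherwise it is $B(\ell_2)$ with a geometric diagonal density, and $g_k$ or $g_k^*$ is a multiple of the shift $\delta_n\mapsto\sqrt{n+1}\,\delta_{n+1}$. So the closures of the $g_j$ are affiliated with $\Gamma$, we have $\Po D^{1/p}\subseteq L_p(\Gamma)$ for $p<\infty$, and \eqref{mod} remains valid. For $b\in\N+\M\otimes\Po$ the relation $g_j'b=bg_j'$ holds in the sense of forms on $L_2(\M)\otimes\Fa$. This follows for Weyl unitaries from the exponential series, and then for $\N$ by weak limits.

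By a \emph{polynomial of degree at most $N$} in $L_p(\N)$ we mean a finite sum of elements $y\otimes wD^{1/p}$, where $y\in L_p(\M)$ and $w$ is a product of at most $N$ factors from $g_{\pm1},\dots,g_{\pm m}$. By \eqref{mod}, adjoints and products of polynomials are polynomials, with the expected degrees. For $p=2$ the polynomials of degree at most $N$ form the space $L_2(\M)\otimes\F_N$.

For $a\in L_p(\N)$ and $\xi=w\Om$, $w\in\Po$, define the coefficient $\la\xi,a\ra\in L_p(\M)$ by
\begin{equation}\label{coef}
\tr\big(y^*\la\xi,a\ra\big)=\tr\big((y\otimes wD^{\frac1{p'}})^*a\big)\qquad(y\in L_{p'}(\M)).
\end{equation}
(We never need this for $p=q=1$.) It is conjugate linear in $\xi$, linear and continuous in $a$, and $\la\xi,y\otimes w_1D^{1/p}\ra=\la\xi,w_1\Om\ra y$. For $p=\infty$ it equals $(1\otimes\xi)^*a(1\otimes\Om)$, a formula which we use for all $a\in\N+\M\otimes\Po$.

Finally, we quote the Riesz--Thorin theorem in Kosaki's form (\cite{Ko}). Let $T$ be a linear map between two von Neumann algebras, which carry faithful normal positive functionals with densities $h_1$ and $h_2$. If
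\begin{equation}\label{kosaki}
\|(Tb)h_2^{1/s}\|_s\le C\|bh_1^{1/s}\|_s\quad\text{for all }b
\end{equation}
holds for $s=2$ and $s=\infty$, then it holds for $2<s<\infty$.

\subsection{Notations}

Let $\n_m^d=\{1,\dots,m\}^d$, and let $\I^d$ be the set of $d$-tuples of distinct positive integers. We write $g_{\ui}=g_{i_1}\cdots g_{i_d}$, and likewise $\lambda_{\ui}$, $\mu_{\ui}$, $\rho_{\ui}$. For $S\subseteq\{1,\dots,d\}$, $\ui_S$ is the subword in the positions $S$. A family $x=(x_{\ui})_{\ui\in\n_m^d}\subseteq L_p(\M)$ is identified with $\sum x_{\ui}\otimes e_{\ui}\in L_p(\M)\otimes\Hi^{\otimes d}$. Thus $P_d$ acts on families, and so does
$$R_ke_{\ui}=\sum_{|S|=k}q^{\iota(S)}e_{\ui_S}\otimes e_{\ui_{S^c}},\qquad\iota(S)=\#\{(l,l'):l<l',\ l\notin S,\ l'\in S\}.$$
Sorting the permutations $\pi$ according to $S=\pi(\{1,\dots,k\})$ gives
\begin{equation}\label{PR}
P_d=(P_k\otimes P_{d-k})R_k.
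\end{equation}

Let $[x]_{p,S}$ be the matrix over $L_p(\M)$ whose entry in row $\ui_S$ and column $\ui_{S^c}$ is
$$\lambda_{\ui}\,\rho_{\ui_S}^{1/p}\rho_{\ui_{S^c}}^{1/p'}\,x_{\ui}=\lambda_{\ui_S}^{1/p'}\mu_{\ui_S}^{1/p}\,\lambda_{\ui_{S^c}}^{1/p}\mu_{\ui_{S^c}}^{1/p'}\,x_{\ui}.$$
For $S=\{1,\dots,k\}$ we write $[x]_{p,k}$. Rectangular matrices are padded with zeros and normed in $L_p(\M\otimes M_n)$. The norms of \cite{JL} are
\begin{align*}
\norm{x}_{\J_p}&=\max_{0\le k\le d}\norm{[x]_{p,k}}_p,&\norm{x}_{\K_p}&=\inf_{x=\sum_kx^k}\sum_{k=0}^d\|[x^k]_{p,k}\|_p,\\
\norm{x}_{\SJ_p}&=\max_S\norm{[x]_{p,S}}_p,&\norm{x}_{\SK_p}&=\inf_{x=\sum_Sx^S}\sum_S\|[x^S]_{p,S}\|_p.
\end{align*}
The bracket $(x,z)=\sum_{\ui}\lambda_{\ui}\mu_{\ui}\tr(x_{\ui}^*z_{\ui})$ equals $\tr([x]_{p,S}^*[z]_{p',S})$ for every $S$. So for $1\le p\le2$ the duals of $\K_p$ and $\SK_p$ are $\J_{p'}$ and $\SJ_{p'}$.

For a family $x$ and $a\in L_p(\N)$ we set
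\begin{align*}
u_p(x)&=\sum_{\ui\in\n_m^d}x_{\ui}\otimes D^{\frac1{2p}}g_{\ui}D^{\frac1{2p}}=\sum_{\ui\in\n_m^d}\rho_{\ui}^{1/p}x_{\ui}\otimes g_{\ui}D^{\frac1p},\\
v_p(a)&=\big(\lambda_{\ui}^{-1}\rho_{\ui}^{-1/p}\la e_{\ui},a\ra\big)_{\ui\in\n_m^d}.
\end{align*}
All letters of $\ui$ are positive, so $g_{\ui}\Om=\lambda_{\ui}e_{\ui}$. Hence \eqref{coef} gives
\begin{equation}\label{uv}
v_pu_p=P_d,\qquad\tr\big(u_p(x)^*a\big)=\big(x,v_{p'}(a)\big)\quad(a\in L_{p'}(\N)).
\end{equation}

\section{The case $-1<q<1$}\label{sec-q}

\begin{thm}\label{thm-q}
Let $-1<q<1$ and $x=(x_{\ui})_{\ui\in\n_m^d}\subseteq L_p(\M)$. With constants depending only on $d$ and $q$,
$$\norm{u_p(x)}_p\sim\begin{cases}\norm{x}_{\K_p}&\text{for }1\le p\le2,\\ \norm{P_dx}_{\J_p}&\text{for }2\le p\le\infty.\end{cases}$$
If $x$ is supported on $\I^d$, the same holds with the infimum in $\K_p$ restricted to families supported on $\I^d$. For $1\le p\le\infty$, the closed span of $\{D^{\frac1{2p}}g_{\ui}D^{\frac1{2p}}:\ui\in\I^d\}$ (weak$^*$ closed if $p=\infty$) is the range of a projection on $L_p(\Gamma)$ whose cb-norm is bounded in terms of $d$ and $q$.
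\end{thm}

\subsection{The basic estimates}

In this subsection $-1\le q\le1$ is arbitrary. Fix $N\ge0$ and an orthonormal basis $(\xi_\alpha)$ of $\F_N$, and put $\kappa=\kappa_{N+d}$. For $2\le s\le\infty$, $b\in L_s(\N)$ and $0\le k\le d$ define the finite matrices
$$\nabla_k^\pm b=\Big[\rho_{\uj}^{1-\frac2s}\la\xi_\alpha\otimes e_{\uj},b\ra\Big]_{\alpha,\uj}.$$
The column index $\uj$ runs over $\{1,\dots,m\}^k$ for the sign $+$ and over $\{-1,\dots,-m\}^k$ for the sign $-$.

\begin{lem}\label{lem-key}
We have $\|\nabla_k^\pm b\|_s\le(2\kappa)^k\norm{b}_s$. For $s=\infty$ we even have $\|\nabla_k^\pm b\|_\infty\le(2\kappa)^k\norm{bQ_d}$ for all $b\in\N+\M\otimes\Po$.
\end{lem}

\begin{proof}
Let $c_j=Q_{N+d}\,r_j\,Q_{N+d}$ for $1\le|j|\le m$. Then $\sum_jc_jc_j^*\le\kappa^2$ by \eqref{row}. This settles $s=2$:
$$\|\nabla_k^\pm b\|_2^2=\sum_{\uj}\|Q_Nc_{j_1}^*\cdots c_{j_k}^*b\|_{L_2(\M)\otimes_2\F}^2\le\kappa^{2k}\norm{b}_2^2.$$

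Let $s=\infty$. Then $\nabla_k^\pm b$ is the row of operators
$$\big[Q_N\partial_{j_1}\cdots\partial_{j_k}b\,(1\otimes\Om)\big]_{\uj}.$$
Let $E$ be the span of the vectors $y\otimes e_{\ui}$, where $y\in L_2(\M)$ and $\ui$ is a word, possibly empty, with all letters of sign $\mp$. If $j$ has sign $\pm$, then $\partial_j$ vanishes on $E$ and $r_{-j}$ preserves $E$. Since $b$ commutes with $g'_{-j}=r_{-j}+\partial_j$,
$$\partial_jb=b\,r_{-j}-r_{-j}\,b\quad\text{on }E.$$
(For $q=1$ such identities are tested against $L_2(\M)\otimes\Fa$.) By \eqref{comm}, $\partial_ir_{-j}=q\,r_{-j}\partial_i$ when $i$ and $j$ have the same sign. So the operators $b_l=\partial_{j_1}\cdots\partial_{j_l}b$ satisfy
$$b_l=b_{l-1}\,r_{-j_l}-q^{l-1}r_{-j_l}\,b_{l-1}\quad\text{on }E.$$
Unfolding this recursion writes $\nabla_k^\pm b$ as a linear combination, with coefficients of modulus at most $1$, of $2^k$ rows $[T_{\uj}]_{\uj}$ of the form
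$$T_{\uj}=Q_N\,c_{-j_{\pi(1)}}\cdots c_{-j_{\pi(l)}}\,(bQ_d)\,c_{-j_{\pi(l+1)}}\cdots c_{-j_{\pi(k)}}(1\otimes\Om),$$
where $l$ and $\pi\in S_k$ do not depend on $\uj$. We could replace $r_j$ by $c_j$ because the two agree on $\F_{d-1}$ and their adjoints agree on $\F_N$. Summing over one index at a time, from the inside out, gives $\sum_{\uj}T_{\uj}T_{\uj}^*\le\kappa^{2k}\norm{bQ_d}^2$. This settles $s=\infty$.

Let $2<s<\infty$. Finite sums of elementary tensors are dense in $L_s(\N)$, and each involves only a $\sigma$-finite corner of $\M$. So we may assume that $\M$ has a faithful normal state, with density $D_\M$. Let $T$ be the map $\nabla_k^\pm$ on $L_\infty(\N)$. Put $h_1=D_\M\otimes D$ and $h_2=D_\M\otimes\operatorname{diag}(\rho_{\uj}^{-2})$, the diagonal being padded with ones. For $b\in\N$ we have $\la\xi,bh_1^{1/s}\ra=\la\xi,b\ra D_\M^{1/s}$, first for elementary tensors and then by normality. Therefore
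$$\nabla_k^\pm(bh_1^{1/s})=(Tb)h_2^{1/s}\qquad(2\le s\le\infty).$$
Now apply \eqref{kosaki} and the density of $\N h_1^{1/s}$ in $L_s(\N)$.
\end{proof}

\begin{cor}\label{cor-lower}
For $2\le p\le\infty$ and $a\in L_p(\N)$ we have $\norm{v_p(a)}_{\J_p}\le(8d)^{d/2}\norm{a}_p$. For $a\in\N+\M\otimes\Po$ we have $\norm{v_\infty(a)}_{\J_\infty}\le(8d)^{d/2}\norm{aQ_d}$.
\end{cor}

\begin{proof}
Take $N=d$, so that $(2\kappa)^2\le8d$. The $(\ui,\uj)$ entry of $[v_p(a)]_{p,k}$ is $\rho_{\uj}^{1-2/p}\la e_{\ui}\otimes e_{\uj},a\ra$. Hence $[v_p(a)]_{p,k}=V\,\nabla^+_{d-k}a$, where $V=[\la e_{\ui},\xi_\alpha\ra]_{\ui,\alpha}$ is a scalar matrix. Since $VV^*$ is the matrix of $P_k$, we have $\norm{V}^2\le k!\le(8d)^k$.
\end{proof}

\begin{prop}\label{prop-holder}
Let $1\le t\le2\le s\le\infty$ and $\frac1t=\frac1s+\frac1p$. If $b\in L_s(\N)$ is a polynomial of degree at most $N$, then
$$\norm{b\,u_p(x)}_t\le(2\kappa_{N+d})^d\,\norm{b}_s\sum_{k=0}^d\norm{[R_kx]_{p,k}}_p.$$
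\end{prop}

\begin{proof}
For a word $\ui=(i_1,\dots,i_k)$ put $\ui^\dagger=(-i_k,\dots,-i_1)$ and $r_{\ui}\,\xi=\xi\otimes e_{\ui}$. Let $B_k$ be the matrix $\nabla_k^-b$ with the column $\ui^\dagger$ relabelled $\ui$. We claim that for all $a\in L_{t'}(\N)$
\begin{equation}\label{identity}
\tr\big(a^*b\,u_p(x)\big)=\sum_{k=0}^d\tr\big((\nabla_{d-k}^+a)^*\,B_k\,[R_kx]_{p,k}\big).
\end{equation}
Since $t',s\ge2$ and $\frac1{t'}+\frac1s+\frac1p=1$, the proposition then follows from H\"older's inequality and Lemma \ref{lem-key}.

By linearity we may take $b=y\otimes wD^{1/s}$ with $w\Om\in\F_N$. Put $\omega_{\ui}=\lambda_{\ui}\rho_{\ui}^{1/p+2/s}$. By \eqref{mod}, \eqref{coef} and \eqref{right},
$$\tr\big(a^*b\,u_p(x)\big)=\sum_{\ui\in\n_m^d}\omega_{\ui}\tr\big(\la g'_{i_d}\cdots g'_{i_1}w\Om,a\ra^*\,y\,x_{\ui}\big).$$
Expand the product of the $g_i'=r_i+\rho_i^{-1}r_{-i}^*$, and let $S$ be the set of positions where the annihilation operator is chosen. The creation operators carry positive letters and the annihilation operators negative ones. By \eqref{comm}, moving the latter to the right only produces powers of $q$:
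$$g'_{i_d}\cdots g'_{i_1}=\sum_Sq^{\iota(S)}\rho_{\ui_S}^{-1}\;r_{\ui_{S^c}}\,\big(r_{(\ui_S)^\dagger}\big)^*.$$
Insert this, collect the sets $S$ of size $k$ into $R_k$, and for $\ui\in\n_m^k$ expand $(r_{\ui^\dagger})^*w\Om=\sum_\alpha\la\xi_\alpha\otimes e_{\ui^\dagger},w\Om\ra\,\xi_\alpha$. The left side of \eqref{identity} becomes
$$\sum_{k=0}^d\ \sum_{\ui\in\n_m^k,\ \uj\in\n_m^{d-k}}\ \sum_\alpha\ \omega_{\ui}\,\rho_{\ui}^{-1}\,\omega_{\uj}\,\tr\big(\la\xi_\alpha\otimes e_{\uj},a\ra^*\,\la\xi_\alpha\otimes e_{\ui^\dagger},b\ra\,(R_kx)_{\ui\,\uj}\big).$$
This is the right side of \eqref{identity}, because
$$\omega_{\ui}\,\rho_{\ui}^{-1}=\rho_{\ui^\dagger}^{1-2/s}\cdot\lambda_{\ui}\rho_{\ui}^{1/p}\qquad\text{and}\qquad\omega_{\uj}=\rho_{\uj}^{1-2/t'}\cdot\lambda_{\uj}\rho_{\uj}^{1/p'}.$$
\end{proof}

\begin{cor}\label{cor-upper}
Let $2\le p\le\infty$, with $p<\infty$ if $q=\pm1$. Then
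$$\norm{u_p(x)}_p\le2^d\min\Big\{\frac1{1-|q|},\,pd\Big\}^{d/2}\sum_{k=0}^d\norm{[R_kx]_{p,k}}_p.$$
\end{cor}

\begin{proof}
Put $X=u_p(x)$ and call the right side $C$. For $p<\infty$ let $n=\lceil p/2\rceil$, $s=p/(n-1)$ and $t=p/n$. Then $1\le t\le2\le s\le\infty$. Let $b=\cdots XX^*$ be the alternating product of $n-1$ factors ending in $X^*$, with $b=1$ if $n=1$. It is a polynomial of degree at most $N=(n-1)d$, and $\kappa_{N+d}^2$ is at most the minimum above. Since $|b|=|X^*|^{n-1}$ and $|bX|=|X|^n$, Proposition \ref{prop-holder} gives $\norm{X}_p^n\le C\norm{X}_p^{n-1}$.

For $p=\infty$ take $s=t=2$. We may enlarge $m$, extending $x$ by zeros, and $N$ is arbitrary. So $\norm{bX}_2\le C\norm{b}_2$ on a dense subspace of $L_2(\N)$, whence $\norm{X}_\infty\le C$.
\end{proof}

\subsection{Norm equivalence and complementation}

\begin{proof}[Proof of Theorem \ref{thm-q}]
The weights $\lambda_{\ui}$ and $\rho_{\ui}$ do not depend on the order of the letters, so \eqref{PR} says that $[R_kx]_{p,k}=P_k^{-1}[P_dx]_{p,k}P_{d-k}^{-1}$. Thus Corollaries \ref{cor-lower} and \ref{cor-upper} provide $C=C(d,q)$ such that for $2\le p\le\infty$
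\begin{equation}\label{two}
\norm{v_p(a)}_{\J_p}\le C\norm{a}_p,\qquad\norm{u_p(x)}_p\le C\norm{P_dx}_{\J_p}.
\end{equation}
As $v_pu_p=P_d$, this is the equivalence for $p\ge2$. For $1\le p\le2$, \eqref{uv} and \eqref{two} give
\begin{align*}
|\tr(u_p(x)^*a)|&=|(x,v_{p'}(a))|\le C\norm{x}_{\K_p}\norm{a}_{p'},\\
|(x,z)|&=\big|\tr\big(u_p(x)^*u_{p'}(P_d^{-1}z)\big)\big|\le C\norm{u_p(x)}_p\norm{z}_{\J_{p'}}.
\end{align*}
Taking suprema over $a$ and $z$ proves the equivalence for $p\le2$.

Let $\theta$ multiply a family by the indicator of $\I^d$. If $\chi:\{1,\dots,m\}\to\{1,\dots,d\}$ is a uniformly random map, this indicator is $d^d\,\mathbb E\prod_{l=1}^d1_{\chi(i_l)=l}$. For fixed $\chi$, multiplication by the product only deletes rows and columns of $[x]_{p,k}$. Hence $\norm{[\theta x]_{p,k}}_p\le d^d\norm{[x]_{p,k}}_p$. Applying $\theta$ to a decomposition of $x$ proves the second assertion.

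Since $\theta$ commutes with $P_d$, the map $\Pi_m=u_p\,\theta P_d^{-1}v_p$ is a projection of $L_p(\N)$ onto the range of $u_p\theta$. It is the identity of $L_p(\M)$ tensored with the corresponding map on $L_p(\Gamma)$. For $p\ge2$ its norm is at most $d^dC^2$ by \eqref{two}. The same bound holds for $p\le2$, because by \eqref{uv} the maps $\Pi_m$ for $p$ and $p'$ are adjoint to each other.

It remains to let $m\to\infty$. For $w\in\Po$ the sequence $\Pi_m(wD^{1/p})$ is eventually constant, since $w\Om$ involves only finitely many letters. For $p<\infty$ these elements are dense in $L_p(\Gamma)$, so $\Pi_m$ converges strongly to the required projection. For $p=\infty$ take the adjoint of the projection for $p=1$. It is normal and is the pointwise weak$^*$ limit of the $\Pi_m$.
\end{proof}

\begin{rem}
At $p=\infty$ the closed span in \cite{JL} has to be read in the weak$^*$ sense. Take $q=0$, $d=2$, $\lambda_{2i}=\mu_{2i+1}=1$ and $\mu_{2i}=\lambda_{2i+1}=2^{-i}$. By the theorem the products $g_{2i}g_{2i+1}$ span $c_0$, which by Sobczyk's theorem is complemented in the separable norm closed span. But $c_0$ is not complemented in any dual space.
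\end{rem}

\section{The case of CAR and CCR generators}\label{sec-car}

Let $q=\pm1$. We call a family $x$ \emph{$q$-symmetric} if $x_{(i_{\pi(1)},\dots,i_{\pi(d)})}=q^{\operatorname{inv}(\pi)}x_{\ui}$ for all $\ui$ and $\pi\in S_d$.

\begin{thm}\label{thm-car}
Let $q=\pm1$ and let $x=(x_{\ui})_{\ui\in\n_m^d}\subseteq L_p(\M)$ be $q$-symmetric. With constants depending only on $p$ and $d$,
$$\norm{u_p(x)}_p\sim\begin{cases}\norm{x}_{\SK_p}&\text{for }1\le p\le2,\\ \norm{x}_{\SJ_p}&\text{for }2\le p<\infty.\end{cases}$$
For $1<p<\infty$, the closed span of $\{D^{\frac1{2p}}g_{\ui}D^{\frac1{2p}}:\ui\in\n^d\}$ is the range of a projection on $L_p(\Gamma)$ whose cb-norm is bounded in terms of $p$ and $d$.
\end{thm}

\begin{proof}
A $q$-symmetric family $z$ satisfies $P_dz=d!\,z$ and $R_kz=\binom dkz$. Moreover $[z]_{p,S}=\pm[z]_{p,|S|}$, so that $\norm{z}_{\SJ_p}=\norm{z}_{\J_p}$. Every family $v_p(a)$ is $q$-symmetric, because the vectors $e_{\ui}\in\F$ are. So Corollaries \ref{cor-lower} and \ref{cor-upper} give, for $q$-symmetric $z$,
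\begin{align}
\norm{v_p(a)}_{\SJ_p}&\le(8d)^{d/2}\norm{a}_p&&(2\le p\le\infty),\label{car1}\\
\norm{u_p(z)}_p&\le(16pd)^{d/2}\norm{z}_{\SJ_p}&&(2\le p<\infty).\label{car2}
\end{align}
As $v_pu_p(x)=d!\,x$, this proves the equivalence for $2\le p<\infty$. It also bounds the projections $u_pv_p/d!$ uniformly in $m$ and $\M$, for $2\le p<\infty$ and by duality for $1<p\le2$. A cluster point of these projections in the weak operator topology, as $m\to\infty$, is the required projection.

Let $1\le p\le2$. By \eqref{uv} and \eqref{car1}, $\norm{u_p(x)}_p\le(8d)^{d/2}\norm{x}_{\SK_p}$. For the converse choose $z$ with $\norm{z}_{\SJ_{p'}}\le1$ and $(x,z)=\norm{x}_{\SK_p}$. The operator $P_d/d!$ is self-adjoint for the bracket, fixes $x$, and is an average of isometries of $\SJ_{p'}$. So we may assume that $z$ is $q$-symmetric. Put $Z=u_{p'}(z)/d!$, so that $v_{p'}(Z)=z$. If $p>1$, then
$$\norm{x}_{\SK_p}=\tr(u_p(x)^*Z)\le\norm{u_p(x)}_p\norm{Z}_{p'},$$
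and \eqref{car2} finishes the proof.

For $p=1$ we truncate $Z\in\M\otimes\Po$, following \cite{HM}. Proposition \ref{prop-holder}, with $s=t=2$ and $N=2d$, gives a constant $C=C(d)$ such that $\norm{Z^*b}_2=\norm{b^*Z}_2\le C\norm{b}_2$ for all polynomials $b$ of degree at most $2d$. That is, $\norm{Z^*Q_{2d}}\le C$. Since $ZQ_d=Q_{2d}ZQ_d$, it follows that
$$\norm{Z^*ZQ_d}\le C^2.$$
If $q=-1$, then $Z\in\N$. If $q=1$, then $Z$ is a sum of products of operators affiliated with $\N$ and has a densely defined adjoint. Its closure, which we again call $Z$, is therefore affiliated with $\N$. In both cases, for $\tau>0$ the operator $Z_\tau=Z\,1_{[0,\tau]}(|Z|)$ belongs to $\N$ and has norm at most $\tau$. By functional calculus,
$$\norm{(Z-Z_\tau)Q_d}=\big\|\,|Z|\,1_{(\tau,\infty)}(|Z|)\,Q_d\big\|\le\tau^{-1}\norm{Z^*ZQ_d}\le C^2/\tau.$$
Now \eqref{uv} and the second part of Corollary \ref{cor-lower} yield
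\begin{align*}
\norm{x}_{\SK_1}&=\big(x,v_\infty(Z_\tau)\big)+\big(x,v_\infty(Z-Z_\tau)\big)\\
&\le\tau\norm{u_1(x)}_1+\frac{(8d)^{d/2}C^2}{\tau}\norm{x}_{\SK_1}.
\end{align*}
With $\tau=2(8d)^{d/2}C^2$ we obtain $\norm{x}_{\SK_1}\le2\tau\norm{u_1(x)}_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{intro1} and \ref{intro2}]
For Theorem \ref{intro1}, apply Theorem \ref{thm-q} with $d=2$, once for $q$ and once for $0$.

For Theorem \ref{intro2}, let $U_p$ and $V_p$ be the tensor squares of the maps $u_p$ and $v_p$ that belong to $q=0$, $d=1$. The right side of the theorem is $\norm{U_p(x)}_p$, and $V_pU_p$ is the identity. For $p\ge2$ apply \eqref{two} in one tensor factor at a time, absorbing the other factor, or the matrix units it has produced, into $\M$. This gives
$$\norm{V_p(a)}_{\SJ_p}\le C^2\norm{a}_p,\qquad\norm{U_p(x)}_p\le C^2\norm{x}_{\SJ_p}\qquad(2\le p\le\infty).$$
Hence $\norm{U_p(x)}_p\sim\norm{x}_{\SJ_p}$ for $p\ge2$. The duality argument after \eqref{two} gives $\norm{U_p(x)}_p\sim\norm{x}_{\SK_p}$ for $p\le2$. Now compare with Theorem \ref{thm-car}.
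\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} H. Araki and E. J. Woods, \emph{Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas}, J. Math. Phys. 4 (1963), 637--662.

\bibitem{B} M. Bo\.zejko, \emph{Ultracontractivity and strong Sobolev inequality for $q$-Ornstein--Uhlenbeck semigroup $(-1<q<1)$}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999), 203--220.

\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. 137 (1991), 519--531.

\bibitem{Bu} A. Buchholz, \emph{Norm of convolution by operator-valued functions on free groups}, Proc. Amer. Math. Soc. 127 (1999), 1671--1682.

\bibitem{CR} L. Cadilhac and \'E. Ricard, \emph{Sums of free variables in fully symmetric spaces}, arXiv:1911.06180.

\bibitem{DR} S. Dirksen and \'E. Ricard, \emph{Some remarks on noncommutative Khintchine inequalities}, arXiv:1108.5332.

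\bibitem{HM} U. Haagerup and M. Musat, \emph{On the best constants in noncommutative Khintchine-type inequalities}, J. Funct. Anal. 250 (2007), 588--624.

\bibitem{HP} U. Haagerup and G. Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem{Hi} F. Hiai, \emph{$q$-deformed Araki--Woods algebras}, Operator algebras and mathematical physics (Constan\c ta, 2001), Theta, Bucharest, 2003, 169--202.

\bibitem{J} M. Junge, \emph{Operator spaces and Araki--Woods factors: a quantum probabilistic approach}, arXiv:math/0504255.

\bibitem{JL} M. Junge and H. H. Lee, \emph{$q$-Chaos}, Trans. Amer. Math. Soc. 363 (2011), 5223--5249; arXiv:0801.3704.

\bibitem{JPX} M. Junge, J. Parcet and Q. Xu, \emph{Rosenthal type inequalities for free chaos}, Ann. Probab. 35 (2007), 1374--1437.

\bibitem{Ko} H. Kosaki, \emph{Applications of the complex interpolation method to a von Neumann algebra: non-commutative $L^p$-spaces}, J. Funct. Anal. 56 (1984), 29--78.

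\bibitem{LP} F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris 303 (1986), 289--292.

\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991), 241--260.

\bibitem{MR} T. Mei and \'E. Ricard, \emph{Free Hilbert transforms}, arXiv:1605.02125.

\bibitem{N} A. Nou, \emph{Non injectivity of the $q$-deformed von Neumann algebra}, Math. Ann. 330 (2004), 17--38.

\bibitem{PP} J. Parcet and G. Pisier, \emph{Non-commutative Khintchine type inequalities associated with free groups}, Indiana Univ. Math. J. 54 (2005), 531--556.

\bibitem{P} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque 247 (1998).

\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol. 2, North-Holland, 2003, 1459--1517.

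\bibitem{RX} \'E. Ricard and Q. Xu, \emph{Khintchine type inequalities for reduced free products and applications}, J. Reine Angew. Math. 599 (2006), 27--59.

\bibitem{S97} D. Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. 177 (1997), 329--368.

\bibitem{S04} D. Shlyakhtenko, \emph{Some estimates for non-microstates free entropy dimension with applications to $q$-semicircular families}, Int. Math. Res. Not. 2004, no. 51, 2757--2772.

\bibitem{T} J. A. Tropp, \emph{Second-order matrix concentration inequalities}, Appl. Comput. Harmon. Anal. 44 (2018), 700--736.

\bibitem{V} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V}, Invent. Math. 132 (1998), 189--227.

\bibitem{X} Q. Xu, \emph{Operator space Grothendieck inequalities for noncommutative $L_p$-spaces}, Duke Math. J. 131 (2006), 525--574.

\end{thebibliography}

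\end{document}
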